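\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Higher regularity by folding]{A short proof of higher regularity in two-phase free boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Silva, Ferrari and Salsa proved that flat free boundaries in two-phase problems with $C^{0,\gamma}$ sources satisfy a universal $C^{2,\gamma^*}$ estimate. By folding one phase onto the other, we reduce their theorem to an interior estimate for the Laplacian. The proof gives the sharp exponent $\gamma^*=\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$, $0<\gamma<1$, and functions $f_\pm\in C^{0,\gamma}(B_1)$ on the unit ball of $\R^n$. This note concerns the problem
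\begin{equation}\label{fb}
\begin{cases}
\Delta u=f_+ & \text{in } B_1^+(u):=\{u>0\},\\
\Delta u=f_- & \text{in } B_1^-(u):=\{u\le0\}^\circ,\\
u_\nu^+=G(u_\nu^-) & \text{on } F(u):=\p B_1^+(u)\cap B_1.
\end{cases}
\end{equation}
We write $u^\pm=\max\{\pm u,0\}$, and $u_\nu^\pm$ is the derivative of $u^\pm$ along the normal that enters $B_1^\pm(u)$. The function $G\in C^2([0,\infty))$ is strictly increasing and unbounded, with $G(0)=1$. A constant is \emph{universal} if it depends only on $n$, $\gamma$, a Lipschitz bound $L$ for $u$, $\|f_\pm\|_{C^{0,\gamma}(B_1)}$ and $\|G\|_{C^2([0,L+1])}$. Points are written $x=(x',x_n)$, and $B'_r$ is the ball of radius $r$ in $\R^{n-1}$.

\begin{thm}\label{main}
There are universal constants $\bar\eta,C>0$ with the following property. If $u$ is a Lipschitz viscosity solution of \eqref{fb} and, in $B_1$,
\begin{equation}\label{flat}
\{x_n\le-\eta\}\subset\{u^+=0\}\subset\{x_n\le\eta\}\quad\text{for some } 0\le\eta\le\bar\eta,
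\end{equation}
then $F(u)\cap\{|x'|<1/2\}$ is a graph $x_n=g(x')$ with $\|g\|_{C^{2,\gamma}(B'_{1/2})}\le C$.
\end{thm}

With a small universal exponent $\gamma^*$ in place of $\gamma$, this is the main theorem of De Silva, Ferrari and Salsa in \cite{DFS2}. The exponent $\gamma$ cannot be improved. Indeed, let $d$ be the signed distance to any graph with small $C^{2,\gamma}$ norm. Then $u=d^+$ solves \eqref{fb} with $f_+=\Delta d\in C^{0,\gamma}$ and $f_-=0$.

As in \cite{DFS2}, the starting point is the earlier theorem \cite{DFS1} that flat free boundaries are $C^{1,\alpha}$ for some small $\alpha$. We know of two routes from there to second derivatives. The one in \cite{DFS2} is a second order improvement of flatness, designed with nonlinear operators in mind. Since $u_\nu^-$ may vanish, it requires separate iterations for a degenerate, an intermediate and a nondegenerate regime.

The other route is the hodograph transform of Kinderlehrer, Nirenberg and Spruck \cite{KNS}, which turns \eqref{fb} into a nonlinear elliptic system. For equations in divergence form it can be started from $C^{1,\alpha}$; see Kriventsov and Lin \cite[Appendix]{KL} and Engelstein \cite[Section 8]{E}. It rests on a weak form of the Schauder theory for systems with complementing boundary conditions.

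The proof below uses neither. It consists of one application of Green's formula and one interior estimate for the Laplacian, which together double the exponent $\alpha$. It makes no distinction between degenerate and nondegenerate points. We treat only the Laplacian, as does the theorem in \cite{DFS2}.

The closest earlier argument is that of Lian and Zhang \cite{LZ} for the one-phase problem. They avoid the hodograph transform by using the extra pointwise regularity of a solution whose gradient vanishes at a boundary point, and we use the same principle. The doubling of regularity through a quadratic error is also familiar from paralinearization \cite{B,AM}. One phase is reflected onto the other in \cite{KNS} and, for the linearized problem, in \cite[Section 3]{DFS1}. Our contribution is the observation that, for the nonlinear problem, a weighted sum of the two reflected phases solves a scalar Neumann problem with quadratic error and determines the free boundary.

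Section \ref{outline} explains the idea and Section \ref{initial} collects the known results we need. The proof occupies Sections \ref{improve} and \ref{iterate}. The two appendices reprove known results in the form in which we use them: the interior estimate in Appendix A, and the theorem of \cite{DFS1} in Appendix B. With them, the paper depends only on classical linear theory.

\section{Outline and strategy}\label{outline}

Suppose that $F(u)$ is the graph of $g\in C^{1,\alpha}$, with $g(0)=0$ and $\nabla g(0)=0$. Put
$$a=u_\nu^+(0),\qquad b=u_\nu^-(0),\qquad k=G'(b).$$
Let $w_+=u-ax_n$ in the positive phase and $w_-=u-bx_n$ in the negative phase. If $\nu$ is the normal pointing into the positive phase, then on $F(u)$
$$w_+=-ag,\qquad w_-=-bg,\qquad \p_\nu w_+-k\,\p_\nu w_-=O(|x|^{2\alpha}).$$
A reflection reverses the normal derivative and preserves the trace. We therefore fold the phases together:
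$$v(y)=w_+(y',g(y')+y_n)+k\,w_-(y',g(y')-y_n),\qquad y_n\ge0.$$
The change of variables perturbs the Laplacian by $O(|y|^\alpha)$, but the perturbation acts on gradients which are themselves $O(|y|^\alpha)$. So $v$ solves a Neumann problem for the Laplacian, up to errors of order $|y|^{2\alpha}$, and has an expansion of order $1+2\alpha$ at the origin. The same holds for $g$, because
$$v(y',0)=-(a+kb)\,g(y'),\qquad a+kb\ge1.$$
We never divide by $b$ or by $k$, so the size of the negative phase plays no role. Finitely many doublings lead to $C^{2,\gamma}$.

\section{The initial configuration}\label{initial}

We recall the notion of solution. A \emph{test function} at $z$ is a continuous function $v$, defined near $z$, which is positive on one side of a $C^2$ hypersurface through $z$, nonpositive on the other, and $C^2$ up to it from each side. A continuous $u$ is a \emph{viscosity solution} of \eqref{fb} if it solves the two equations and if every test function touching $u$ from below (resp.\ above) at $z\in F(u)$ satisfies $v_\nu^+\le G(v_\nu^-)$ (resp.\ $\ge$) at $z$. Classical solutions are viscosity solutions.

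\begin{thm}[\cite{DFS1}]\label{C1a}
There are universal $\bar\eta,\alpha_0\in(0,1)$ and $C$ such that the following holds under the hypotheses of Theorem \ref{main}. In $B_1\cap\{|x'|<3/4\}$ the positive phase is $\{x_n>g(x')\}$, where $\|g\|_{C^{1,\alpha_0}(B'_{3/4})}\le C$, and $u_\nu^+=G(u_\nu^-)$ at every point of the graph of $g$.
\end{thm}

This is Theorem 1.3 of \cite{DFS1}. There the uniform bound is implicit in the proof, and the hypotheses on $G$ are slightly different. So that nothing rests on these points, Appendix B contains a full proof.

We also need three classical facts. For noninteger $s$ we write $C^s=C^{m,s-m}$, where $m=\lfloor s\rfloor$.

\begin{lem}[{\cite[Corollary 8.36]{GT}}]\label{kellogg}
Let $0<\alpha<1$, $g\in C^{1,\alpha}$ and $D=B_r\cap\{x_n>g(x')\}$. Suppose that $h\in C(\overline D)$ solves $\Delta h=f\in L^\infty$ in $D$ and equals $\psi\in C^{1,\alpha}$ on the graph. Then for $r'<r$,
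$$\|h\|_{C^{1,\alpha}(\overline D\cap B_{r'})}\le C\big(\|h\|_\infty+\|f\|_\infty+\|\psi\|_{C^{1,\alpha}}\big),$$
where $C$ depends only on $n,\alpha,r,r'$ and a bound for $\|g\|_{C^{1,\alpha}}$.
\end{lem}

\begin{lem}[\cite{C}]\label{campanato}
Let $s>1$ be noninteger and let $g$ be a function on $B'_R$. Suppose that for each $z'\in B'_R$ there is a polynomial $P$ of degree less than $s$, with coefficients bounded by $K$, such that
$$|g(x')-P(x'-z')|\le K|x'-z'|^s\quad\text{for } x'\in B'_R,\ |x'-z'|\le 1/K.$$
Then $\|g\|_{C^s(B'_R)}\le C(n,s,K,R)$.
\end{lem}

\begin{lem}\label{interior}
Let $s>1$ be noninteger. Let $V$ be a Lipschitz weak solution of $\Delta V=\dv X$ in $B_1$, with $|V|\le1$ and $|X(y)|\le|y|^{s-1}$. Then there is a polynomial $P$ of degree less than $s$, with coefficients bounded by $C=C(n,s)$, such that
$$|V(y)-P(y)|\le C|y|^s\quad\text{in } B_{1/2}.$$
\end{lem}

The short proof of Lemma \ref{interior} is recalled in Appendix A.

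\section{The improvement of the exponent}\label{improve}

Let $u$ and $g$ be as in Theorem \ref{C1a}, and let $\nu$ be the unit normal to $F(u)$ pointing into the positive phase.

\begin{prop}\label{double}
Let $0<\alpha\le(1+\gamma)/2$, $\alpha\ne1/2$, and $1/2\le R'<R\le3/4$. If $\|g\|_{C^{1+\alpha}(B'_R)}\le K$, then
$$\|g\|_{C^{1+2\alpha}(B'_{R'})}\le C,$$
where $C$ depends only on $K$, $\alpha$, $R-R'$ and universal quantities.
\end{prop}

\begin{proof}
All constants below, including the radius $r$ and those in $O(\cdot)$, have the stated dependence.

Fix $z=(z',g(z'))$ with $|z'|<R'$. In Steps 1--3 we use orthonormal coordinates in which $z=0$ and $\nu(z)=e_n$. In a cylinder $\{|x'|<r,\ |x_n|<2r\}$ the free boundary is then the graph of a function $\tilde g$ with
$$\tilde g(0)=0,\qquad |\nabla\tilde g(x')|\le C|x'|^\alpha\le1 .$$
By Lemma \ref{kellogg}, $u$ is $C^{1,\alpha}$ up to this graph from each side, with norm at most $C$. On the graph, $\nabla u=u_\nu^+\nu$ from above and $\nabla u=u_\nu^-\nu$ from below.

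\smallskip
\textbf{Step 1 -- Linearization.} Set
$$b=u_\nu^-(0)\in[0,L],\qquad a=G(b)\ge1,\qquad k=G'(b)\ge0.$$
Let $w_+=u-ax_n$ above the graph and $w_-=u-bx_n$ below it. Then
\begin{equation}\label{grad}
\Delta w_\pm=f_\pm,\qquad \nabla w_\pm=O(|x|^\alpha).
\end{equation}
On the graph, $u_\nu^--b=O(|x|^\alpha)$ and $1-\nu\cdot e_n=\frac12|\nu-e_n|^2=O(|x|^{2\alpha})$. The free boundary condition and Taylor's formula give
\begin{equation}\label{jump}
\begin{split}
\p_\nu w_+-k\,\p_\nu w_-&=\big[G(u_\nu^-)-G(b)-G'(b)(u_\nu^--b)\big]+(a-kb)(1-\nu\cdot e_n)\\
&=O(|x|^{2\alpha}).
\end{split}
\end{equation}

\smallskip
\textbf{Step 2 -- Folding.} For $y\in B_r$ with $y_n\ge0$, define
$$\Phi_\pm(y)=(y',\tilde g(y')\pm y_n),\qquad v_\pm=w_\pm\circ\Phi_\pm,\qquad v=v_++kv_-.$$
Since $u=0$ on the graph,
\begin{equation}\label{trace}
v(y',0)=-(a+kb)\,\tilde g(y').
\end{equation}
The maps $\Phi_\pm$ preserve volume, and
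$$A_\pm:=(D\Phi_\pm^T\,D\Phi_\pm)^{-1}=I+O(|y|^\alpha).$$
Let $\zeta\in C_c^1(B_r)$; it need not vanish on $\{y_n=0\}$. Green's formula for $w_\pm$ and $\zeta\circ\Phi_\pm^{-1}$, written in the variable $y$, reads
$$\int_{y_n>0}\big[A_\pm\nabla v_\pm\cdot\nabla\zeta+(f_\pm\circ\Phi_\pm)\zeta\big]
=\mp\int_{y_n=0}\p_\nu w_\pm\,\sqrt{1+|\nabla\tilde g|^2}\;\zeta ,$$
where $\p_\nu w_\pm$ is evaluated at $(y',\tilde g(y'))$. Add $k$ times the identity for $v_-$ to the one for $v_+$:
\begin{equation}\label{weak}
\int_{y_n>0}\big[(\nabla v+E)\cdot\nabla\zeta+h\zeta\big]=-\int_{y_n=0}\theta\zeta .
\end{equation}
Here, by \eqref{grad} and \eqref{jump},
\begin{align*}
E&:=(A_+-I)\nabla v_++k(A_--I)\nabla v_-=O(|y|^{2\alpha}),\\
\theta&:=(\p_\nu w_+-k\,\p_\nu w_-)\sqrt{1+|\nabla\tilde g|^2}=O(|y'|^{2\alpha}),\\
h&:=f_+\circ\Phi_++k\,f_-\circ\Phi_-=h(0)+O(|y|^\gamma).
\end{align*}

\smallskip
\textbf{Step 3 -- The interior estimate.} Put
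$$V=v-\tfrac12h(0)y_n^2,\qquad X=\Big(\theta(y')+\int_0^{y_n}\big(h(y',t)-h(0)\big)\,dt\Big)e_n-E.$$
Since $2\alpha\le1+\gamma$, we have $X=O(|y|^{2\alpha})$. After an integration by parts in $y_n$, \eqref{weak} becomes
$$\int_{y_n>0}(\nabla V-X)\cdot\nabla\zeta=0 .$$
Extend $V$ and $X_1,\dots,X_{n-1}$ evenly across $\{y_n=0\}$, and $X_n$ oddly. Adding the last identity for $\zeta(y)$ and for $\zeta(y',-y_n)$, we find that $\Delta V=\dv X$ in $B_r$.

After rescaling, Lemma \ref{interior} applies with $s=1+2\alpha$, which is not an integer. We restrict its conclusion to $\{y_n=0\}$ and use \eqref{trace} and $a+kb\ge1$. This gives
\begin{equation}\label{expansion}
\tilde g(y')=Q(y')+O(|y'|^{1+2\alpha})\quad\text{for } |y'|<r/2,
\end{equation}
where $Q$ is a polynomial of degree less than $1+2\alpha$ with bounded coefficients. Since $\tilde g$ and $\nabla\tilde g$ vanish at $0$, $Q$ is a quadratic form, and $Q=0$ if $\alpha<1/2$.

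\smallskip
\textbf{Step 4 -- The original coordinates.} Regard $Q$ as a quadratic form on $\R^n$, constant in the direction $\nu(z)$. Then \eqref{expansion} says that
$$\nu(z)\cdot(x-z)=Q(x-z)+O(|x-z|^{1+2\alpha})\quad\text{for } x\in F(u)\cap B_{r/2}(z).$$
Take $x=(z'+\xi,g(z'+\xi))$, so that $x-z=(\xi,\nabla g(z')\cdot\xi)+O(|\xi|^{1+\alpha})$. As $2+\alpha\ge1+2\alpha$, we obtain
$$g(z'+\xi)-g(z')-\nabla g(z')\cdot\xi=\sqrt{1+|\nabla g(z')|^2}\;Q\big(\xi,\nabla g(z')\cdot\xi\big)+O(|\xi|^{1+2\alpha}).$$
This holds for every $z'\in B'_{R'}$, and Lemma \ref{campanato} completes the proof.
\end{proof}

\section{The iteration}\label{iterate}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bar\eta$, $\alpha_0$ and $g$ be given by Theorem \ref{C1a}. Let $N$ be the least integer with $2^{-N}(1+\gamma)\le\alpha_0$. Starting from $R=3/4$, apply Proposition \ref{double} successively with
$$\alpha=2^{-N}(1+\gamma),\quad 2^{-N+1}(1+\gamma),\quad\dots,\quad 2^{-1}(1+\gamma),$$
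and decrease the radius by $1/(4N)$ each time. None of these exponents equals $1/2$, because $1<1+\gamma<2$. The last step bounds $g$ in $C^{2+\gamma}(B'_{1/2})$. Since $N$ is universal, so is the bound.
\end{proof}

\section{Appendix A}

Estimates such as Lemma \ref{interior} go back to Calder\'on and Zygmund \cite{CZ}. We use dyadic harmonic replacement, as in Wang's proof of the Schauder estimates \cite{W}.

\begin{proof}[Proof of Lemma \ref{interior}]
Let $m=\lfloor s\rfloor$ and $r_j=2^{-j}$. Let $H_j$ be harmonic in $B_{r_j}$ and equal to $V$ on the boundary. By the maximum principle for weak solutions \cite[Theorem 8.16]{GT} and scaling,
$$|V-H_j|\le Cr_j\|X\|_{L^\infty(B_{r_j})}\le Cr_j^s\quad\text{in } B_{r_j}.$$
Hence the harmonic functions $d_0=H_0$ and $d_j=H_j-H_{j-1}$ satisfy
$$|D^id_j|\le Cr_j^{s-i}\quad\text{in } B_{r_{j+1}},\qquad 0\le i\le m+1 .$$
Let $T_j$ be the Taylor polynomial of $d_j$ of degree $m$ at $0$. Since $s>m$, the series $P=\sum_jT_j$ converges and has bounded coefficients. If $r_{l+2}\le|y|<r_{l+1}$, then at $y$
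\begin{align*}
|V-P|&\le|V-H_l|+\sum_{j\le l}|d_j-T_j|+\sum_{j>l}|T_j|\\
&\le Cr_l^s+C\sum_{j\le l}r_j^{s-m-1}|y|^{m+1}+C\sum_{j>l}\sum_{i=0}^m r_j^{s-i}|y|^i\le C|y|^s,
\end{align*}
because $m<s<m+1$.
\end{proof}

\section{Appendix B}

Here we prove Theorem \ref{C1a}; a reader who takes it from \cite{DFS1} can omit this section. We follow the improvement of flatness scheme of \cite{D,DFS1}, with two changes. Folding removes the distinction between the degenerate and nondegenerate cases. A comparison argument in the limit, in the spirit of Barles and Perthame \cite{BP}, replaces the Harnack inequality.

Write $U_{a,b}(t)=at^+-bt^-$. For $z\in F(u)$, the rescaling $\tilde u(x)=u(z+rx)/r$ solves \eqref{fb} with sources $rf_\pm(z+rx)$. We call $u$ \emph{$\eps$-flat} in $B_r(z)$, with unit direction $e$ and slopes $a,b\in[0,L]$, if in $B_1$
$$\{x\cdot e>\eps\}\subset\{\tilde u>0\}\subset\{x\cdot e>-\eps\},\qquad|\tilde u-U_{a,b}(x\cdot e)|\le\eps .$$
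We say that $F(u)$ is \emph{$\eta$-close} to $\phi$ in a ball if, in that ball,
$$\{x_n>\phi(x')+\eta\}\subset\{u>0\}\subset\{x_n>\phi(x')-\eta\}.$$
In the next two lemmas, $u$ is a viscosity solution with Lipschitz bound $L$ and $0\in F(u)$.

\begin{lem}\label{dirichlet}
Let $F(u)$ be $\eta$-close to $\phi$ in $B_{1/2}$, with $\|\phi\|_{C^2}\le1$. Suppose that for some $a,b\in[0,L]$, with norms taken in $B_{1/2}$,
$$\eta+\|\phi\|_{C^2}+\|u-U_{a,b}(x_n)\|_\infty+\|f_\pm\|_\infty\le M.$$
Let $0<\rho\le1/20$ and $\delta=\eta/\rho+M\rho^{1/2}$. Then $u$ is $C\delta$-flat in $B_\rho$, with $C$ universal. The direction is the upward normal $e$ to the graph of $\phi$ at $x'=0$.
\end{lem}

\begin{proof}
We may assume that $\delta$ is small, since otherwise the claim holds with zero slopes. As $|\phi(0)|\le\eta$, the graphs of $\phi\pm\eta$ stay within $C\delta\rho$ of $\{x\cdot e=0\}$ in $B_{2\rho}$. This gives the required inclusions.

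Let $D=B_{1/3}\cap\{x_n>\phi+\eta\}$. On the graph of $\phi+\eta$ we have $0\le u\le2L\eta$. Subtract from $u$ the harmonic function in $D$ with boundary values $\min\{u,2L\eta\}$. The difference $h$ vanishes on that graph, and $|h-u|\le2L\eta$. Lemma \ref{kellogg}, applied to $h-ax_n$, gives $[\nabla h]_{C^{0,1/2}(D\cap B_{1/4})}\le CM$. At $z=(0,\phi(0)+\eta)$ we have $\nabla h(z)=a'e$ for some $a'\in\R$. Therefore
$$|u(x)-a'(x-z)\cdot e|\le C\delta\rho\quad\text{in } D\cap B_{2\rho}.$$
Since $|z|\le2\delta\rho$, taking $x=\rho e$ shows that $a'$ is within $C\delta$ of $\bar a:=u(\rho e)/\rho\in[0,L]$. Thus $|u-\bar a\,x\cdot e|\le C\delta\rho$ in $D\cap B_{2\rho}$. By the Lipschitz bound, the same holds in $B_\rho\cap\{x\cdot e\ge0\}$. The argument below the graph of $\phi-\eta$ is identical.
\end{proof}

\begin{lem}\label{compact}
There is a universal $C_0$ such that, for each $\sigma>0$, the following holds with $\eps_0>0$ depending only on $\sigma$ and universal quantities. Let $u$ be $\eps$-flat in $B_1$ with direction $e_n$ and slopes $a,b$, where $0<\eps\le\eps_0$ and $|f_\pm|\le\eps^2$. Then $|G(b)-a|\le C_0\eps$, and $F(u)$ is $\sigma\eps$-close in $B_{1/2}$ to some $\phi$ with $\|\phi\|_{C^2}\le C_0\eps$.
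\end{lem}

\begin{proof}
Consider solutions $u_j$ as in the statement, with $\eps_j\to0$, slopes $a_j,b_j$, and functions $G_j$ obeying the same bounds as $G$. It suffices to prove the conclusion along a subsequence. We may assume that
$$a_j\to a,\quad b_j\to b,\quad G_j'(b_j)\to k\ge0,\quad\frac{G_j(b_j)-a_j}{\eps_j}\to\mu\in[-\infty,\infty].$$
The functions $w_j=(u_j-U_{a_j,b_j}(x_n))/\eps_j$ satisfy $|w_j|\le1$, and $|\Delta w_j|\le\eps_j$ where $|x_n|>\eps_j$. So we may also assume that $w_j\to w$ locally uniformly in $B_1\setminus\{x_n=0\}$. Put
$$B=B_{3/4},\qquad m=a+kb,\qquad W(x)=w(x)+k\,w(x',-x_n)\quad(x_n>0).$$

\smallskip
\textbf{Step 1 -- Touching by a graph.} Let $\varphi$ be smooth on $\{|x'|\le3/4\}$. Let $t_j$ be the maximum of $x_n/\eps_j-\varphi(x')$ on $F(u_j)\cap\{|x'|\le3/4\}$, attained at $z_j$. Suppose that $t_j\to t$ and $z_j\to z\in B$ along a subsequence. We claim that there is a bounded harmonic function $H$ in $B\cap\{x_n>0\}$ with
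\begin{equation}\label{H}
H=W\ \text{ on } \p B\cap\{x_n>0\},\qquad H=-m(\varphi+t)\ \text{ on } B\cap\{x_n=0\},
\end{equation}
and $\p_nH(z)\le\mu$. If $t_j$ is the minimum instead, the same holds with $\p_nH(z)\ge\mu$.

Let $d_j=x_n-\eps_j(\varphi+t_j)$ and $\Gamma_j=B\cap\{d_j=0\}$. By the choice of $t_j$, we have $u_j>0$ above $\Gamma_j$. Hence
$$\psi_j=\min\{u_j,(L+1)d_j^+\}$$
vanishes on $\Gamma_j$. By flatness, $|\psi_j-u_j|\le C\eps_j$, and $\psi_j=u_j$ where $|x_n|\ge C\eps_j$. In this step the constants may depend on $\varphi$. Solve
$$\Delta v_j=\eps_j^2\ \text{ in } B\setminus\Gamma_j,\qquad v_j=\psi_j\ \text{ on } \p B\cup\Gamma_j .$$
Above $\Gamma_j$, the maximum principle gives $v_j\le u_j$. Below $\Gamma_j$ it first gives $v_j\le0$, and then $v_j\le u_j$ by comparison in $\{u_j<0\}$. So $v_j$ touches $u_j$ from below at $z_j$.

Let $p_j$ and $q_j$ be the derivatives of $v_j$ at $z_j$ along the upward normal to $\Gamma_j$, taken from above and from below respectively. Then $q_j\ge0$ and
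\begin{equation}\label{pq}
p_j\le G_j(q_j).
\end{equation}
Indeed, this is trivial if $p_j\le0$, and otherwise $v_j$ is a test function at $z_j$.

Set $H_j^+=(v_j-a_jx_n)/\eps_j$ above $\Gamma_j$ and $H_j^-=(v_j-b_jx_n)/\eps_j$ below it. These functions have Laplacian $\eps_j$ and uniformly bounded boundary values. On $\Gamma_j$ they equal $-a_j(\varphi+t_j)$ and $-b_j(\varphi+t_j)$ respectively, and on $\p B\cap\{|x_n|\ge C\eps_j\}$ they equal $w_j$. By Lemma \ref{kellogg} they are bounded in $C^{1,1/2}$ up to $\Gamma_j$, locally in $B$. By the usual barriers they are equicontinuous at each point of $\p B\setminus\{x_n=0\}$.

A subsequence therefore converges to bounded harmonic functions $H^\pm$ in the two half balls, and $H(x)=H^+(x)+kH^-(x',-x_n)$ satisfies \eqref{H}. The last component of the normal to $\Gamma_j$ is $1+O(\eps_j^2)$, so
$$p_j=a_j+\eps_j\p_nH^+(z)+o(\eps_j),\qquad q_j=b_j+\eps_j\p_nH^-(z)+o(\eps_j).$$
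Expanding $G_j$ at $b_j$ in \eqref{pq}, we get $\p_nH(z)=\p_nH^+(z)-k\,\p_nH^-(z)\le\mu$.

When $t_j$ is the minimum, $u_j\le0$ below $\Gamma_j$. We then take $\psi_j=\max\{u_j,-(L+1)d_j^-\}$ and $\Delta v_j=-\eps_j^2$, so that $v_j\ge u_j$ in $B$ and $v_j>0$ above $\Gamma_j$. If $q_j>0$, then $v_j$ is a test function at $z_j$. If $q_j\le0$, we test with the function equal to $v_j$ above $\Gamma_j$ and to $0$ below it. Since $G_j'(b_j)\ge0$, in either case
$$p_j\ge G_j(q_j^+)\ge G_j(b_j)+G_j'(b_j)(q_j-b_j)-C\eps_j^2,$$
and the same passage to the limit gives $\p_nH(z)\ge\mu$.

\smallskip
\textbf{Step 2 -- The slopes.} Use the maximum with $\varphi=16|x'|^2$. Since $0\in F(u_j)$, we have $0\le t_j\le1$ and $|z_j'|\le1/4$. The bounds in Step 1 are now universal, so $\mu\ge\p_nH(z)\ge-C$. The minimum with $\varphi=-16|x'|^2$ gives $\mu\le C$. This proves the first assertion of the lemma. It also shows that $m\ge a=\lim G_j(b_j)\ge1$.

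\smallskip
\textbf{Step 3 -- The graph.} For a bounded function $\omega$ on $\p B$, even in $x_n$, let $N_\omega$ be its Poisson integral and let $\varphi_\omega=-N_\omega(\cdot,0)/m$. Let $\omega_0$ be the even function equal to $W-\mu x_n$ for $x_n>0$. It is universally bounded, so $\|\varphi_{\omega_0}\|_{C^2(B'_{1/2})}\le C$. It is also continuous off the equator. We can therefore choose a smooth even $\omega\le\omega_0$, with $\omega\le-m$ on the equator, so close to $\omega_0$ in $L^1$ that
$$|\varphi_\omega-\varphi_{\omega_0}|\le\sigma/2\quad\text{in } B'_{1/2}.$$

Use the maximum in Step 1 with $\varphi=\varphi_\omega$. Suppose that $t_j\to t>0$ and $z_j\to z$ along a subsequence. Then $\varphi_\omega(z')\le1-t$, whereas $\varphi_\omega\ge1$ on the equator, so $z\in B$. By \eqref{H}, the bounded harmonic function
$$Z=H-\mu x_n-N_\omega+mt$$
vanishes on $B\cap\{x_n=0\}$ and is at least $mt$ on the open upper hemisphere. Its odd extension is the Poisson integral of its boundary values, so $Z>0$ in the upper half ball. Hopf's lemma gives $\p_nZ(z)>0$. But $N_\omega$ is even, and so $\p_nZ(z)=\p_nH(z)-\mu\le0$, a contradiction.

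Hence $\limsup t_j\le0$. For large $j$ it follows that $u_j>0$ in $B_{1/2}\cap\{x_n>\eps_j(\varphi_{\omega_0}+\sigma)\}$. In the same way, using the minimum and $\omega\ge\omega_0$ with $\omega\ge m$ on the equator, we get $u_j\le0$ in $B_{1/2}\cap\{x_n\le\eps_j(\varphi_{\omega_0}-\sigma)\}$. The lemma follows with $\phi=\eps_j\varphi_{\omega_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C1a}]
Apply Lemma \ref{compact} with $\sigma=\rho^{3/2}$, and then Lemma \ref{dirichlet} with $\eta=\sigma\eps$ and $M=C\eps$. The resulting flatness in $B_\rho$ is $C\rho^{1/2}\eps$. So there are universal $\rho\le1/20$ and $\eps_0$ with this property: if $u$ is $\eps$-flat in $B_r(z)$, with $\eps\le\eps_0$ and $r|f_\pm|\le\eps^2$, then $u$ is $\eps/2$-flat in $B_{\rho r}(z)$. Since $\rho r|f_\pm|\le(\eps/2)^2$, this can be repeated indefinitely.

Fix a small universal $\eps\le\eps_0$, and let $z\in F(u)\cap B_{7/8}$. By \eqref{flat}, Lemma \ref{dirichlet} applies to $4u(z+x/4)$ with $\phi=0$, closeness $8\bar\eta$, $a=b=0$ and $M$ universal. Choose $r_0$, and then $\bar\eta<r_0/4$, small and universal. Then $u$ is $\eps$-flat in $B_{r_0}(z)$ with direction $e_n$, and $r_0|f_\pm|\le\eps^2$.

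Consequently $u$ is $2^{-i}\eps$-flat in $B_{\rho^ir_0}(z)$ for every $i\ge0$. The inclusions in the definition of flatness force consecutive directions to differ by at most $C2^{-i}\eps$. The directions thus converge to some $\nu(z)$ with $|\nu(z)-e_n|\le C\eps$. Defining $\alpha_0$ by $\rho^{\alpha_0}=1/2$, we get
\begin{equation}\label{cone}
|\nu(z)\cdot(x-z)|\le C\eps\,r_0^{-\alpha_0}|x-z|^{1+\alpha_0}\quad\text{for } x\in F(u)\cap B_{r_0}(z).
\end{equation}
As $\eps$ is small, such points satisfy $|x_n-z_n|\le|x'-z'|$. Together with \eqref{flat}, this shows that each vertical line over $B'_{3/4}$ meets $F(u)$ exactly once, at a height $g(x')$, and that the positive phase is the region above this graph. By \eqref{cone} and Lemma \ref{campanato}, $\|g\|_{C^{1,\alpha_0}(B'_{3/4})}\le C$.

Finally, let $z$ be a point of the graph. By Lemma \ref{kellogg}, $u$ is $C^1$ up to the graph from each side. Hence, for every $\eps'>0$ and all small $r$, $u$ is $\eps'$-flat in $B_r(z)$ with slopes $u_\nu^+(z)$ and $u_\nu^-(z)$. Lemma \ref{compact} gives $|G(u_\nu^-(z))-u_\nu^+(z)|\le C_0\eps'$ for all small $\eps'$. So the free boundary condition holds at $z$.
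\end{proof}

\begin{thebibliography}{DFS2}

\bibitem[AM]{AM} Alazard T., M\'etivier G., \textit{Paralinearization of the Dirichlet to Neumann operator, and regularity of three-dimensional water waves}, Comm. Partial Differential Equations 34 (2009), 1632--1704.

\bibitem[BP]{BP} Barles G., Perthame B., \textit{Exit time problems in optimal control and vanishing viscosity method}, SIAM J. Control Optim. 26 (1988), 1133--1148.

\bibitem[B]{B} Bony J.-M., \textit{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

\bibitem[CZ]{CZ} Calder\'on A.P., Zygmund A., \textit{Local properties of solutions of elliptic partial differential equations}, Studia Math. 20 (1961), 171--225.

\bibitem[C]{C} Campanato S., \textit{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa 18 (1964), 137--160.

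\bibitem[D]{D} De Silva D., \textit{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011), 223--238.

\bibitem[DFS1]{DFS1} De Silva D., Ferrari F., Salsa S., \textit{Two-phase problems with distributed sources: regularity of the free boundary}, Anal. PDE 7 (2014), 267--310.

\bibitem[DFS2]{DFS2} De Silva D., Ferrari F., Salsa S., \textit{Regularity of higher order in two-phase free boundary problems}, Trans. Amer. Math. Soc. 371 (2019), 3691--3720.

\bibitem[E]{E} Engelstein M., \textit{A two-phase free boundary problem for harmonic measure}, arXiv:1409.4460.

\bibitem[GT]{GT} Gilbarg D., Trudinger N.S., \textit{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem[KNS]{KNS} Kinderlehrer D., Nirenberg L., Spruck J., \textit{Regularity in elliptic free boundary problems I}, J. Analyse Math. 34 (1978), 86--119.

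\bibitem[KL]{KL} Kriventsov D., Lin F., \textit{Regularity for shape optimizers: the nondegenerate case}, arXiv:1609.02624.

\bibitem[LZ]{LZ} Lian Y., Zhang K., \textit{Boundary pointwise regularity and applications to the regularity of free boundaries}, arXiv:2204.09304.

\bibitem[W]{W} Wang X.-J., \textit{Schauder estimates for elliptic and parabolic equations}, Chinese Ann. Math. Ser. B 27 (2006), 637--642.

\end{thebibliography}
\end{document}
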